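\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\let\le\leqslant
\let\ge\geqslant

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{font=\normalfont, label=(\arabic*)}

\subjclass[2020]{37B10 (primary), 68Q17 (secondary).}
\keywords{One-sided shift of finite type, embedding, simulation, computational complexity}

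\begin{document}

\title{Embeddings of one-sided shifts of finite type via simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Boyle's problem of finding good necessary and sufficient conditions for a one-sided subshift to embed in a one-sided mixing shift of finite type. We show that there are none, in the sense of Edmonds. For sources presented by graphs the problem is both $\NP$-hard and $\coNP$-hard. For sources presented by circuits and one explicit target, it lies in neither $\NP$ nor $\coNP$, unconditionally. This remains so when the entropy, periodic point and preimage obstructions all vanish. We also solve an eventual form of the problem for all shifts of finite type: a finite criterion, which extends Williams' conjugacy criterion, determines when there is an embedding whose local rule varies with a long period.
\end{abstract}

\maketitle

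\section{Introduction}

Two theorems from the early years of symbolic dynamics set the expectations for embedding problems. Krieger proved that a two-sided subshift embeds in a mixing shift of finite type of larger entropy exactly when the target has enough points of each least period \cite{Krieger}. Williams proved that one-sided shifts of finite type are classified up to conjugacy by a finite graph, the total amalgamation, which is easily computed \cite{Williams}. Since conjugacy is so much simpler for one-sided shifts than for two-sided shifts, one might hope for a one-sided version of Krieger's theorem.

A new obstruction appears at once. An embedding of one-sided shifts carries the tree of iterated preimages of a point injectively into the corresponding tree of its image, and these trees are not two-sided invariants. Boyle included the one-sided embedding problem in his list of open problems \cite[Section~20]{Boyle}; see also \cite[Section~13.8]{LM}. The problem is to find good necessary and sufficient conditions for a one-sided subshift to embed in a one-sided mixing shift of finite type of larger entropy.

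Coding problems of this kind have often been solved first in an eventual form, in which the code need only commute with a large power of the shift. Examples are the eventual factor theorem of Boyle, Marcus, and Trow \cite{BMT}, and the characterisation by Boyle, Fiebig, and Fiebig of one-sided shifts with conjugate higher powers \cite{BFF}. Codes whose rule varies periodically were used for constrained systems by Ashley and Marcus \cite{AM}. On the algorithmic side, Salo and T\"orm\"a showed that it is decidable whether a block map has a section \cite{ST}, and Marcus, Meyerovitch, and Wu recently gave decidable embedding conditions for a class of two-sided sofic targets \cite{MMW}. Hardness results are known for conjugacies of bounded window \cite{SF} and for multidimensional shifts \cite{JV}. We know of no earlier criterion or lower bound for embeddings into a general one-sided shift of finite type.

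In this paper we solve an eventual form of Boyle's problem for shifts of finite type, and we answer the problem as posed in the negative. Theorem~\ref{thm:criterion} states that one edge shift embeds in another by a code of large period if and only if their graphs admit a \emph{simulation} that is \emph{merging} and \emph{separating}. No irreducibility or entropy hypothesis is needed. For irreducible graphs of equal entropy the criterion is equivalent to conjugacy (Corollary~\ref{cor:williams}).

For the negative answer we read the word ``good'' as Edmonds does \cite{Edmonds}: a good characterisation provides short, efficiently checkable certificates both for a property and for its failure. Theorem~\ref{thm:hard} and Corollary~\ref{cor:no-good} exclude each kind of certificate. They do so for mixing shifts of finite type whose two-sided versions embed and whose preimage trees fit. The main device is to attach weights to vertices, in the form of extra preimages, so that every embedding must preserve a prescribed labelling (Lemma~\ref{lem:weights}).

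The negative answer has limits. For inputs presented by graphs it assumes $\NP\ne\coNP$, and it is unconditional only for inputs presented by circuits. It says nothing about targets that are full shifts. We also do not determine whether the embedding problem for one-sided shifts of finite type is decidable.

Three ideas in the proofs come from elsewhere. Simulations are a variant of Milner's notion \cite{Milner}. Synchronising a set of states two at a time goes back to \v{C}ern\'y \cite{Cerny}. The colouring used in Proposition~\ref{prop:dnf} is one step of the procedure of Cole and Vishkin \cite{CV}.

Section~\ref{sec:prelim} fixes our conventions and introduces clocked embeddings and simulations, with examples. Section~\ref{sec:criterion} contains the criterion, which follows from Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}. Section~\ref{sec:hard} contains the lower bounds, which follow from Propositions~\ref{prop:colouring}, \ref{prop:dnf}, and~\ref{prop:circuit}.

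\section{Preliminaries}\label{sec:prelim}

We write $\N$ for the nonnegative integers and $|A|$ for the number of elements of a finite set $A$. Our references for symbolic dynamics are \cite{Kitchens, LM}, and our reference for complexity is \cite{GJ}. The size of a graph is its number of vertices and edges, and hardness refers to polynomial-time many-one reductions.

\subsection{One-sided shifts}

A \emph{graph} $E=(E^0,E^1,r,s)$ is a finite directed graph, possibly with parallel edges. Unless we say otherwise, every vertex emits an edge and receives an edge. We write $E^n$ for the set of paths of length $n$, and $vE^n$ for those that start at $v$. Vertices are paths of length $0$.

It is convenient to let one-sided sequences run to the left. The \emph{one-sided edge shift} of $E$ is the compact space
\[
\X_E\coloneqq\{\cdots x_{-2}x_{-1}x_0 : x_i\in E^1,\ r(x_{i-1})=s(x_i)\},
\]
together with the map $\sigma$ that deletes the last edge. Reversing all edges recovers the usual convention. Every one-sided shift of finite type on which $\sigma$ is surjective is conjugate to an edge shift. For $x\in\X_E$ we put $r(x)\coloneqq r(x_0)$, so that
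\[
\sigma^{-1}(x)=\{xe : e\in r(x)E^1\}.
\]
An \emph{embedding} is a continuous injection that commutes with $\sigma$.

\subsection{Clocked embeddings}

\begin{definition}
Let $p\ge1$. A \emph{$p$-clocked embedding} of $\X_E$ in $\X_F$ is a family $(\varphi_t)_{t\in\Z/p\Z}$ of continuous injections $\varphi_t\colon\X_E\to\X_F$ such that
\[
\sigma\circ\varphi_t=\varphi_{t-1}\circ\sigma\quad\text{for all }t.
\]
We say that $\X_E$ \emph{embeds in $\X_F$ with a clock} if there is a $p$-clocked embedding for every sufficiently large $p$.
\end{definition}

Equivalently, $(x,t)\mapsto(\varphi_t(x),t)$ is an embedding of $\X_E\times\Z/p\Z$ in $\X_F\times\Z/p\Z$, where $\sigma$ acts on the second factor by subtracting $1$. An ordinary embedding $\varphi$ gives a $p$-clocked embedding for every $p$, by taking $\varphi_t=\varphi$.

\begin{remark}
For two-sided shifts, a $p$-clocked embedding is the same thing as an embedding of the $p$th powers. For one-sided shifts it is a stronger notion, because it respects preimages at every step and not only after $p$ steps. We avoid the word ``eventual'' in the definition because it already has two meanings for one-sided shifts; see \cite{BR}.
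\end{remark}

\subsection{Simulations}

Let $R\subseteq E^0\times F^0$. A \emph{move} at $\alpha=(v,w)\in R$ is an injection $m\colon vE^1\to wF^1$ such that
\[
\alpha\cdot_m e\coloneqq\big(r(e),r(m(e))\big)\in R\quad\text{for all }e\in vE^1.
\]
We call $R$ a \emph{simulation} from $E$ to $F$ if every vertex of $E$ is the first coordinate of an element of $R$, and there is a move at every element of $R$. By iterating moves, a simulation embeds the preimage tree of each point of $\X_E$ in the preimage tree of some point of $\X_F$.

\begin{definition}\label{def:merging}
Let $R$ be a simulation, and let $M_0=D_0\coloneqq\{(\alpha,\alpha):\alpha\in R\}$. Define $M_n,D_n\subseteq R\times R$ recursively as follows.
\begin{enumerate}
\item Let $\alpha=(v,w)$ and $\alpha'=(v,w')$. Then $(\alpha,\alpha')\in M_{n+1}$ if there are moves $m$ at $\alpha$ and $m'$ at $\alpha'$ such that $(\alpha\cdot_me,\,\alpha'\cdot_{m'}e)\in M_n$ for all $e\in vE^1$.
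\item Let $\alpha=(v,w)$ and $\alpha'=(v',w)$. Then $(\alpha,\alpha')\in D_{n+1}$ if there are moves $m$ at $\alpha$ and $m'$ at $\alpha'$ such that $(\alpha\cdot_me,\,\alpha'\cdot_{m'}e')\in D_n$ whenever $m(e)=m'(e')$.
\end{enumerate}
We say that $R$ is \emph{merging} if every pair of elements with the same first coordinate lies in some $M_n$. We say that $R$ is \emph{separating} if every pair of elements with the same second coordinate lies in some $D_n$.
\end{definition}

Informally, merging lets an encoder forget its initial state, and separating lets a decoder discover the current state.

\begin{example}
Let $E$ be a single loop at a vertex $v$, and suppose that $\X_F$ is mixing. Then $\{v\}\times F^0$ is a simulation. It is separating because its elements have distinct second coordinates. It is merging because any two vertices of $F$ are joined to a common vertex by paths of equal length. However, $\X_E$ embeds in $\X_F$ only if $F$ has a loop.
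\end{example}

\begin{example}
Let $E$ be a cycle of length three with every edge doubled, and let $F$ consist of three loops at one vertex. The only simulation is $E^0\times F^0$. The images of any two moves intersect, and distinct vertices of $E$ have distinct successors. Hence $D_n=D_0$ for all $n$, and the simulation is not separating.
\end{example}

We will use Definition~\ref{def:merging} in an unfolded form. A \emph{plan} of length $n$ at $\alpha=(v,w)\in R$ is an injection
\[
P\colon\bigcup_{i\le n}vE^i\to\bigcup_{i\le n}wF^i
\]
that preserves lengths and prefixes and satisfies $(r(\mu),r(P\mu))\in R$ for every $\mu$. For $\mu\in vE^n$, we call $(r(\mu),r(P\mu))$ an \emph{end state} of $P$. Plans of every length exist at every element of a simulation. A plan can be continued by choosing, for each $\mu\in vE^n$, a further plan at the corresponding end state.

\begin{lemma}\label{lem:plans}
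Let $R$ be a simulation, and let $n\in\N$.
\begin{enumerate}
\item The sequences $(M_n)$ and $(D_n)$ increase, and are constant for $n\ge|R|^2$.
\item A pair $((v,w),(v,w'))$ of elements of $R$ lies in $M_n$ if and only if there are plans $P,P'$ of length $n$ at these elements with $r(P\mu)=r(P'\mu)$ for all $\mu\in vE^n$.
\item A pair $((v,w),(v',w))$ of elements of $R$ lies in $D_n$ if and only if there are plans $P,P'$ of length $n$ at these elements such that $P\mu=P'\mu'$ implies $r(\mu)=r(\mu')$, for $\mu\in vE^n$ and $\mu'\in v'E^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using the same move twice shows that $M_0\subseteq M_1$ and $D_0\subseteq D_1$. Both recursions are monotone, and each sequence is constant once two consecutive terms agree. This gives (1).

A plan of length $n+1$ is a move together with a plan of length $n$ for each edge in its domain. So (2) and (3) follow by induction on $n$. For (3), note that an edge $e$ satisfies $m(e)=m'(e')$ for at most one $e'$, and conversely. The continuations can therefore be chosen independently for the different pairs $(e,e')$.
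\end{proof}

\section{Characterising clocked embeddings via simulations}\label{sec:criterion}

The following theorem collects the results of this section.

\begin{theorem}\label{thm:criterion}
Let $E$ and $F$ be graphs, and put $n\coloneqq|E^0||F^0|$. The following statements are equivalent.
\begin{enumerate}
\item There is a merging and separating simulation from $E$ to $F$.
\item There is a $p$-clocked embedding of $\X_E$ in $\X_F$ for every $p\ge2n^3$.
\item The shift $\X_E$ embeds in $\X_F$ with a clock.
\item There is a $p$-clocked embedding of $\X_E$ in $\X_F$ for some prime $p>2^n$.
\end{enumerate}
In particular, all four statements hold if $\X_E$ embeds in $\X_F$.
\end{theorem}

\begin{remark}\label{rem:NP}
The implications (2)$\implies$(3)$\implies$(4) are immediate. Proposition~\ref{prop:sufficient} gives (1)$\implies$(2), and Proposition~\ref{prop:necessary} gives (4)$\implies$(1).

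Condition (1) has a certificate of polynomial size. It lists $R$, a move at each element of $R$, and, for each relevant pair, an index at most $|R|^2$ together with two moves as in Definition~\ref{def:merging}. So deciding whether $\X_E$ embeds in $\X_F$ with a clock is a problem in $\NP$.
\end{remark}

When the entropies agree, the clock makes no difference. The following corollary is proved at the end of the section.

\begin{corollary}\label{cor:williams}
Suppose that $\X_E$ and $\X_F$ are irreducible and have the same entropy. There is a merging and separating simulation from $E$ to $F$ if and only if $\X_E$ and $\X_F$ are conjugate.
\end{corollary}

The first step is to pass from pairs of states to arbitrary sets of states.

\begin{lemma}\label{lem:families}
Let $R$ be a merging and separating simulation, let $A\subseteq R$ be nonempty, and let $\ell\ge(|A|-1)|R|^2$.
\begin{enumerate}
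\item If all elements of $A$ have first coordinate $v$, then there are plans $P_\alpha$ of length $\ell$ at the elements $\alpha\in A$ such that $r(P_\alpha\mu)$ does not depend on $\alpha$, for each $\mu\in vE^\ell$.
\item If all elements of $A$ have second coordinate $w$, then there are plans $Q_\alpha$ of length $\ell$ at the elements $\alpha\in A$ such that $Q_\alpha\mu=Q_{\alpha'}\mu'$ implies $r(\mu)=r(\mu')$, for paths $\mu,\mu'$ of length $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $|A|$. If $|A|=1$, then any plan will do, since plans are injective. Otherwise, put $N\coloneqq|R|^2$ and fix distinct $\beta,\beta'\in A$.

For (1), take plans of length $N$ at $\beta$ and $\beta'$ as in Lemma~\ref{lem:plans}(2), and arbitrary plans of length $N$ at the other elements of $A$. Call these plans $P_\alpha$. For each $\mu\in vE^N$, the set
\[
A_\mu\coloneqq\{(r(\mu),r(P_\alpha\mu)):\alpha\in A\}
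\]
has fewer elements than $A$. The inductive hypothesis gives a family of plans of length $\ell-N$ for $A_\mu$. Continue $P_\alpha$ after $\mu$ by the member of this family at $(r(\mu),r(P_\alpha\mu))$. The resulting plans have the required property.

For (2), take plans of length $N$ at $\beta$ and $\beta'$ as in Lemma~\ref{lem:plans}(3), and arbitrary plans of length $N$ at the other elements. Call these plans $Q_\alpha$. For $\nu\in wF^N$, put
\[
A_\nu\coloneqq\{(r(\mu),r(\nu)) : Q_\alpha\mu=\nu\text{ for some }\alpha\in A\}.
\]
Each $\alpha$ contributes at most one element to $A_\nu$, and $\beta$ and $\beta'$ together contribute at most one. So $|A_\nu|<|A|$. Apply the inductive hypothesis, with length $\ell-N$, to each nonempty $A_\nu$. Continue $Q_\alpha$ after $\mu$ by the plan at $(r(\mu),r(\nu))$ in the family for $A_\nu$, where $\nu=Q_\alpha\mu$. Two equal outputs of length $\ell$ have the same prefix $\nu$ of length $N$. Their continuations therefore come from the same family, and the conclusion follows.
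\end{proof}

We can now build clocked embeddings by alternating the two kinds of plan.

\begin{proposition}\label{prop:sufficient}
If $R$ is a merging and separating simulation from $E$ to $F$ and $p\ge2|R|^3$, then there is a $p$-clocked embedding of $\X_E$ in $\X_F$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:families}(1), with length $|R|^3$, to each fibre of the projection $R\to E^0$. This gives a plan $P_\alpha$ at each $\alpha\in R$. Apply Lemma~\ref{lem:families}(2), with length $p-|R|^3$, to each nonempty fibre of $R\to F^0$. This gives a plan $Q_\alpha$ at each $\alpha\in R$. Let $B_\alpha$ be the plan of length $p$ obtained by continuing $P_\alpha$ by $Q_\beta$ at each end state $\beta$. These plans have two properties.
\begin{enumerate}[label=(\alph*)]
\item For $\mu\in E^p$, the vertex $\rho(\mu)\coloneqq r(B_\alpha\mu)$ is the same for all $\alpha\in R$ with first coordinate $s(\mu)$. Indeed, the state reached after $|R|^3$ steps depends only on $\mu$.
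\item If $B_\alpha\mu=B_{\alpha'}\mu'$ with $\mu,\mu'\in E^p$, then $r(\mu)=r(\mu')$. Indeed, the two states reached after $|R|^3$ steps have the same second coordinate, and the remaining outputs agree.
\end{enumerate}

Fix $t\in\{0,\dotsc,p-1\}$ and $x\in\X_E$. Write $x=\cdots\mu_{-2}\mu_{-1}\mu_0$, where $\mu_0$ has length $t$ and every other $\mu_i$ has length $p$. Put $\alpha_i\coloneqq(r(\mu_{i-1}),\rho(\mu_{i-1}))\in R$, and define
\[
\varphi_t(x)\coloneqq\cdots(B_{\alpha_{-2}}\mu_{-2})(B_{\alpha_{-1}}\mu_{-1})(B_{\alpha_0}\mu_0).
\]
The path $B_{\alpha_i}\mu_i$ starts at $\rho(\mu_{i-1})$, and for $i<0$ it ends at $\rho(\mu_i)$ by (a). Hence $\varphi_t(x)\in\X_F$. It depends only on $\mu_{i-1}$ and $\mu_i$ in the $i$th block, so $\varphi_t$ is continuous. Since plans preserve prefixes, $\sigma\circ\varphi_t=\varphi_{t-1}\circ\sigma$, with indices taken modulo $p$.

Suppose that $\varphi_t(x)=\varphi_t(x')$, and use primes for the data of $x'$. For every $i\le0$, the second coordinates of $\alpha_i$ and $\alpha_i'$ agree, being the same vertex of the common image. The first coordinates agree by (b), applied to the preceding block. So $\alpha_i=\alpha_i'$, and the injectivity of $B_{\alpha_i}$ gives $\mu_i=\mu_i'$. Thus $x=x'$.
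\end{proof}

For the converse we first extract a simulation from a clocked embedding.

\begin{lemma}\label{lem:induced}
Let $(\varphi_t)$ be a $p$-clocked embedding of $\X_E$ in $\X_F$, and put
\[
R_t\coloneqq\{(r(x),r(\varphi_t(x))):x\in\X_E\},\qquad R\coloneqq\bigcup_tR_t.
\]
Then $R$ is a simulation. For $x\in\X_E$, $t\in\Z/p\Z$, and $\ell\in\N$, the formula
\begin{equation}\label{eq:plan}
\varphi_{t+|\mu|}(x\mu)=\varphi_t(x)\,(P^{x,t}\mu)
\end{equation}
defines a plan $P^{x,t}$ of length $\ell$ at $(r(x),r(\varphi_t(x)))$ whose end states lie in $R_{t+\ell}$.
\end{lemma}

\begin{proof}
We have $\sigma^{|\mu|}(\varphi_{t+|\mu|}(x\mu))=\varphi_t(x)$. So \eqref{eq:plan} defines a map that preserves lengths and prefixes, and this map is injective because each $\varphi_{t+|\mu|}$ is injective. By definition, $(r(\mu),r(P^{x,t}\mu))\in R_{t+|\mu|}$. Taking $\ell=1$ gives a move at each element of $R$. Finally, every vertex of $E$ equals $r(x)$ for some $x$.
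\end{proof}

Two states that occur at different times $t$ need not be brought together by the embedding itself. The primality of $p$ deals with this.

\begin{proposition}\label{prop:necessary}
In the situation of Lemma~\ref{lem:induced}, suppose that $p$ is prime and that $p>2^{|E^0||F^0|}$. Then $R$ is merging and separating.
\end{proposition}

\begin{proof}
Consider the directed graph whose vertices are the distinct sets among the $R_t$, with an edge from $R_t$ to $R_{t+1}$ for each $t$. It is strongly connected and has a closed walk of length $p$. It has fewer than $p$ vertices, so it also has a cycle of length less than $p$. Its period divides both lengths, and so equals $1$. Hence there is an $\ell$ such that every vertex is joined to $R_0$ by a walk of length $\ell$.

If there is an edge from $A$ to $A'$, then by Lemma~\ref{lem:induced} each element of $A$ has a move whose end states lie in $A'$. It follows that
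\begin{equation}\label{eq:to-R0}
\text{each element of $R$ has a plan of length $\ell$ whose end states lie in $R_0$.}
\end{equation}

The map $\varphi_0$ and its inverse on the compact set $\varphi_0(\X_E)$ are uniformly continuous. So there is a positive multiple $L$ of $p$ such that the last $L$ edges of $y\in\X_E$ determine the last edge of $\varphi_0(y)$, and the last $L$ edges of $\varphi_0(y)$ determine the last edge of $y$.

Let $\alpha,\alpha'\in R_0$ arise from $x,x'\in\X_E$, and consider the plans $P^{x,0}$ and $P^{x',0}$ of length $L$. If $r(x)=r(x')$, then $r(P^{x,0}\mu)=r(P^{x',0}\mu)$ for all $\mu\in r(x)E^L$, and so $(\alpha,\alpha')\in M_L$ by Lemma~\ref{lem:plans}. If $r(\varphi_0(x))=r(\varphi_0(x'))$ and $P^{x,0}\mu=P^{x',0}\mu'$ with $\mu,\mu'\in E^L$, then $r(\mu)=r(\mu')$. So in this case $(\alpha,\alpha')\in D_L$.

Now take arbitrary $\alpha,\alpha'\in R$ and use the plans from \eqref{eq:to-R0}. If $\alpha$ and $\alpha'$ have the same first coordinate, then each input of length $\ell$ leads to two elements of $R_0$ with the same first coordinate. Hence $(\alpha,\alpha')\in M_{\ell+L}$. If they have the same second coordinate, then each common output of length $\ell$ leads to two elements of $R_0$ with the same second coordinate. Hence $(\alpha,\alpha')\in D_{\ell+L}$.
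\end{proof}

To prove the corollary, we recall Williams' theorem in our convention. Let $\approx_0$ be equality of vertices of a graph $E$. Write $v\approx_{n+1}v'$ if there is a bijection $\theta\colon vE^1\to v'E^1$ with $r(e)\approx_nr(\theta(e))$ for all $e$. These equivalence relations increase, and we denote their eventual value by $\approx$. The \emph{total amalgamation} of $E$ has the $\approx$-classes as vertices, with one edge from $[v]$ to $[v']$ for each edge from $v$ into $[v']$. Two irreducible one-sided edge shifts are conjugate if and only if their total amalgamations are isomorphic; see \cite{Williams} and \cite[Section~2.1]{Kitchens}.

\begin{proof}[Proof of Corollary~\ref{cor:williams}]
A conjugacy yields a merging and separating simulation by Theorem~\ref{thm:criterion}. Conversely, suppose that such a simulation exists. Take a $p$-clocked embedding $(\varphi_t)$, where $p>2^{|E^0||F^0|}$ is a prime so large that $(\X_F,\sigma^p)$ is irreducible. Each $\varphi_t$ commutes with $\sigma^p$, and its image has full entropy. So $\varphi_t$ is surjective by \cite[Corollary~4.4.9]{LM}.

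Let $R$ be the simulation of Lemma~\ref{lem:induced}, which is merging and separating by Proposition~\ref{prop:necessary}. It projects onto $F^0$. Moreover, $\varphi_{t+1}$ maps $\sigma^{-1}(x)$ onto $\sigma^{-1}(\varphi_t(x))$, so $|vE^1|=|wF^1|$ for all $(v,w)\in R$. Thus every move is a bijection.

Let $(v,w),(v',w')\in R$. By induction on $n$, membership of this pair in $M_n$ implies $w\approx_nw'$, and membership in $D_n$ implies $v\approx_nv'$. In particular, $v=v'$ implies $w\approx w'$. Suppose inductively that $v\approx_nv'$ implies $w\approx w'$ for all such pairs, and let $\theta$ witness $v\approx_{n+1}v'$. If $m$ and $m'$ are moves at the two elements, then $m'\theta m^{-1}$ matches edges whose terminal vertices are $\approx$-equivalent. So $w\approx w'$. By symmetry, $v\approx v'$ if and only if $w\approx w'$. Hence $R$ induces a bijection between the $\approx$-classes, and the moves show that this is an isomorphism of the total amalgamations.
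\end{proof}

\section{The complexity of the embedding problem}\label{sec:hard}

In this section a shift of finite type is presented either by a graph or by a circuit. In the second case we are given an integer $\ell$, in unary, and a Boolean circuit that accepts or rejects words of length $\ell$. The shift consists of the sequences all of whose subwords of length $\ell$ are accepted.

\begin{theorem}\label{thm:hard}
There is a mixing one-sided shift of finite type $\T$, given by a graph with nine vertices, for which the following statements hold.
\begin{enumerate}
\item For a graph $E$, deciding whether $\X_E$ embeds in $\T$ is $\NP$-hard, and deciding whether it embeds in $\T$ with a clock is $\NP$-complete.
\item For graphs $E$ and $F$, deciding whether $\X_E$ embeds in $\X_F$ is $\coNP$-hard, even when $\X_E$ is known to embed in $\X_F$ with a clock.
\item For a shift of finite type over a fixed alphabet presented by a circuit, deciding whether it embeds in $\T$ is $\NEXP$-hard.
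\end{enumerate}
In each case the hardness holds on instances in which both shifts are mixing, the source has smaller entropy than the target, the two-sided source embeds in the two-sided target, and there is a simulation between graphs presenting the two shifts.
\end{theorem}

\begin{remark}
Part (1) follows from Proposition~\ref{prop:colouring}, Remark~\ref{rem:NP}, and the $\NP$-completeness of $3$-colourability \cite{GJ}. Part (2) follows from Proposition~\ref{prop:dnf} and the $\coNP$-completeness of tautology for formulas in disjunctive normal form \cite{GJ}. Part (3) follows from Propositions~\ref{prop:colouring} and~\ref{prop:circuit}, and the $\NEXP$-completeness of $3$-colourability for graphs on $\{0,1\}^n$ whose adjacency relation is given by a circuit \cite{PY}. The last sentence of the theorem comes from Lemma~\ref{lem:two-sided} and the simulations exhibited in the propositions.
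\end{remark}

\begin{corollary}\label{cor:no-good}
For shifts of finite type presented by circuits, embeddability in $\T$ lies in neither $\NP$ nor $\coNP$. Unless $\NP=\coNP$, embeddability of one mixing one-sided edge shift in another lies in neither $\NP$ nor $\coNP$.
\end{corollary}

\begin{proof}
The second statement follows from parts (1) and (2) of Theorem~\ref{thm:hard}. For the first, recall that $\NP\ne\NEXP$ \cite{SFM}, so no $\NEXP$-hard problem lies in $\NP$. If one lay in $\coNP$, then
\[
\NEXP\subseteq\coNP\subseteq\EXP\subseteq\mathsf{co}\NEXP\subseteq\NP,
\]
which is again impossible.
\end{proof}

All of our examples come from one construction. A \emph{typed graph} is a graph $E$, possibly with sinks, together with a surjection $\tau\colon E^0\to\{1,\dotsc,k\}$ and a \emph{base vertex} $v_0$. We require that $v_0$ emits an edge and that every vertex can be reached from $v_0$.

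For a positive integer $D$, the graph $E[D]$ is obtained from $E$ by adding vertices $g_1,\dotsc,g_k$ and the following edges.
\begin{itemize}
\item From each vertex of type $i$ there are $k+1-i$ \emph{entry edges} to $g_i$.
\item From $g_i$ there are $D+i$ \emph{exit edges} to $v_0$.
\end{itemize}
The graph $E[D]^+$ has one further vertex $z$, with $D-1$ loops at $z$, one edge from $v_0$ to $z$, and one edge from $z$ to $v_0$. Both graphs are strongly connected and have closed paths of lengths $2$ and $3$ at $v_0$. So their edge shifts are mixing.

\begin{lemma}\label{lem:weights}
Let $E$ and $F$ be typed graphs with $k$ types. Suppose that each vertex of $F$ emits at most $D-k-1$ edges of $F$. If $R$ is a simulation from $E[D]$ to $F[D]^+$ and $(v,w)\in R$ with $v\in E^0$, then $w\in F^0$ and $\tau(w)=\tau(v)$.
\end{lemma}

\begin{proof}
In $F[D]^+$, every vertex other than $g_1,\dotsc,g_k$ emits at most $D$ edges. Moves are injective, so $(g_i,w')\in R$ implies that $w'=g_j$ for some $j\ge i$. Put $i\coloneqq\tau(v)$. A move at $(v,w)$ sends the $k+1-i$ entry edges at $v$ to distinct edges that end in $\{g_i,\dotsc,g_k\}$. Only vertices of $F$ emit such edges, so $w\in F^0$ and $\tau(w)\ge i$. Counting the entry edges at $w$ gives $k+1-\tau(w)\ge k+1-i$. Hence $\tau(w)=i$.
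\end{proof}

A labelling $\lambda\colon E^1\to\Lambda$ is \emph{readable} if edges with the same source have distinct labels, and there is an $L\ge1$ such that the label of a path of length $L$ determines its terminal vertex. We extend any labelling to $E[D]$ by new symbols. An entry or exit edge is labelled by its kind, the index $i$, and its position among the edges parallel to it. Entry and exit edges of $F[D]^+$ are labelled in the same way.

\begin{lemma}\label{lem:two-sided}
Let $E$ and $F$ be typed graphs with $k$ types, and let $\lambda\colon E^1\to\Lambda$ be readable. Then left-infinite and bi-infinite paths in $E[D]$ are determined by their labels. If
\[
|\Lambda|+2\big\lceil k\sqrt{D+k}\,\big\rceil\le D-1,
\]
then the two-sided edge shift of $E[D]$ embeds in that of $F[D]^+$, and has strictly smaller entropy.
\end{lemma}

\begin{proof}
The label of an entry or exit edge determines its terminal vertex, and each edge is determined by its source and its label. So the extended labelling is readable with the same $L$, which proves the first statement.

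In a bi-infinite path, every entry edge is followed by an exit edge, and every exit edge is preceded by an entry edge. The two labels form one of at most $k^2(D+k)$ pairs. Encode these pairs injectively by elements of $\Lambda'\times\Lambda''$, where $\Lambda'$ and $\Lambda''$ are new disjoint alphabets of size $\lceil k\sqrt{D+k}\,\rceil$. Keeping all other labels, we obtain an injective two-sided sliding block code into the full shift on $D-1$ symbols. This full shift is the proper subshift of the target formed by the loops at $z$. It has smaller entropy than the target by \cite[Corollary~4.4.9]{LM}.
\end{proof}

We now define the fixed target. Let $H$ be the typed graph with vertices $1,2,3$ of type $1$, vertices $1^*,2^*,3^*$ of type $2$, and base vertex $1$. For each $c\in\{1,2,3\}$ it has
\begin{itemize}
\item three loops at $c$, labelled $0$, $1$, and $\#$;
\item an edge from $c$ to $c^*$, labelled $*$;
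\item an edge from $c^*$ to each $c'\in\{1,2,3\}\setminus\{c\}$, labelled $\dagger$.
\end{itemize}
We put $\T\coloneqq\X_{H[36]^+}$.

Let $\Gamma$ be a connected simple undirected graph with vertex set $\{0,1\}^n$, where $n\ge1$. Restricting $3$-colourability to such graphs loses nothing, whether they are given explicitly or by circuits. Indeed, we can add a new vertex, join it to every old vertex by a path of length two, and attach leaves to it until the number of vertices is a power of two.

Define a typed graph $E_\Gamma$ as follows. Its vertices of type $1$ are the pairs $(u,\gamma)$, where $u\in\{0,1\}^n$ and $\gamma$ is a prefix of a word $uu'$ with $u'\in\{0,1\}^n$. Its vertices of type $2$ are the ordered pairs $\langle u,u'\rangle$ of adjacent vertices of $\Gamma$. The base vertex is $(0^n,\varnothing)$, where $\varnothing$ is the empty word. The edges are
\[
(u,\gamma)\xrightarrow{\ b\ }(u,\gamma b),\qquad
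(u,uu)\xrightarrow{\ \#\ }(u,\varnothing),\qquad
(u,uu')\xrightarrow{\ *\ }\langle u,u'\rangle\xrightarrow{\ \dagger\ }(u',\varnothing),
\]
where $b\in\{0,1\}$, whenever the vertices involved exist. The size of $E_\Gamma$ is polynomial in $2^n$.

Among the first $2n+2$ edges of a long enough path there is one labelled $\#$ or $\dagger$. The next $n$ edges spell some $u$ and end at $(u,u)$. Hence the labelling is readable with $L=3n+2$. Since $5+2\lceil2\sqrt{38}\,\rceil=31\le35$, Lemmas~\ref{lem:weights} and~\ref{lem:two-sided} apply to $E_\Gamma$ and $H$ with $D=36$.

\begin{proposition}\label{prop:colouring}
There is a simulation from $E_\Gamma[36]$ to $H[36]^+$, and the following statements are equivalent.
\begin{enumerate}
\item The graph $\Gamma$ is $3$-colourable.
\item The shift $\X_{E_\Gamma[36]}$ embeds in $\T$.
\item The shift $\X_{E_\Gamma[36]}$ embeds in $\T$ with a clock.
\end{enumerate}
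\end{proposition}

\begin{proof}
The pairs of vertices of equal type, together with $(g_1,g_1)$ and $(g_2,g_2)$, form a simulation. At each of these pairs there is a label-preserving move.

(1)$\implies$(2): Let $c$ be a proper $3$-colouring of $\Gamma$. After permuting the colours we may assume that $c(0^n)=1$. The assignments
\[
(u,\gamma)\mapsto c(u),\qquad\langle u,u'\rangle\mapsto c(u)^*,\qquad g_i\mapsto g_i
\]
extend to a label-preserving graph homomorphism from $E_\Gamma[36]$ to $H[36]^+$. The induced map on left-infinite paths is injective by Lemma~\ref{lem:two-sided}.

(2)$\implies$(3) is immediate.

(3)$\implies$(1): By Theorem~\ref{thm:criterion} there is a merging simulation $R$, and by Lemma~\ref{lem:weights} it preserves types. Fix $u\in\{0,1\}^n$. The cycle at $(u,\varnothing)$ labelled $uu\#$ visits only vertices of type $1$, and the only edges of $H$ between vertices of type $1$ are loops. So every plan at $((u,\varnothing),c)$ stays at $c$ while the input runs around this cycle. By Lemma~\ref{lem:plans}(2), there is exactly one $c(u)\in\{1,2,3\}$ with $((u,\varnothing),c(u))\in R$.

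Suppose that $u$ and $u'$ are adjacent. Apply a plan at $((u,\varnothing),c(u))$ to the path labelled $uu'{*}\dagger$. The output stays at $c(u)$ for $2n$ steps, moves to $c(u)^*$, and then moves to a vertex of type $1$ other than $c(u)$. This last vertex is $c(u')$. Hence $c$ is a proper colouring.
\end{proof}

The obstruction just found survives the addition of a clock. The next one does not. It comes from periodic points, although the target has enough points of every period.

\begin{proposition}\label{prop:dnf}
From a formula $\Phi$ in disjunctive normal form, one can compute in polynomial time typed graphs $E$ and $F$ and an integer $D$, satisfying the hypotheses of Lemmas~\ref{lem:weights} and~\ref{lem:two-sided}, with the following properties.
\begin{enumerate}
\item There is a merging and separating simulation from $E[D]$ to $F[D]^+$.
\item The shift $\X_{E[D]}$ embeds in $\X_{F[D]^+}$ if and only if $\Phi$ is a tautology.
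\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi$ have terms $t_1,\dotsc,t_q$ in $n\ge2$ variables. We use three types, which we name $\#$, $0$, and $1$. Each edge of $E$ and $F$ is labelled by the type of its terminal vertex.

The graph $E$ has a base vertex $\#$ of type $\#$, and vertices $(i,b)$ of type $b$ for $1\le i\le n$ and $b\in\{0,1\}$. Its edges are
\[
\#\to(1,b),\qquad(i,b)\to(i+1,b'),\qquad(n,b)\to\#.
\]
Its labelling is readable with $L=n+1$. A \emph{round} is a path of length $n+1$ in $E$ from $\#$ to $\#$. We identify it with the assignment $a\in\{0,1\}^n$ that it spells.

Let $K\coloneqq\{\bot,\top\}\cup(\{1,\dotsc,n\}\times\{0,1\})$. The graph $F$ has a vertex of type $\#$ for each $\kappa\in K$, and its base vertex is $\bot$. It also has vertices $(\kappa,j,i,b,\varepsilon)$ of type $b$, where $\kappa\in K$, $1\le j\le q$, $1\le i\le n$, and $b,\varepsilon\in\{0,1\}$. The bit $\varepsilon$ records whether the term $t_j$ has been violated so far. The edges are as follows.
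\begin{itemize}
\item There is an edge $\kappa\to(\kappa,j,1,b,\varepsilon)$, where $\varepsilon=1$ exactly when giving the first variable the value $b$ falsifies a literal of $t_j$.
\item There is an edge $(\kappa,j,i,b,\varepsilon)\to(\kappa,j,i+1,b',\varepsilon')$, where $\varepsilon'=1$ exactly when $\varepsilon=1$ or giving the $(i+1)$th variable the value $b'$ falsifies a literal of $t_j$.
\item There is an edge $(\kappa,j,n,b,\varepsilon)\to\kappa'$ whenever $\varepsilon=0$ or $\kappa'\ne\kappa$.
\end{itemize}
We discard the vertices that cannot be reached from $\bot$. All elements of $K$ remain. With $D\coloneqq2q+2n+60$, the hypotheses of Lemmas~\ref{lem:weights} and~\ref{lem:two-sided} hold.

For (1), let $R$ consist of all pairs of the forms
\[
(\#,\kappa),\qquad\big((i,b),(\kappa,j,i,b,\varepsilon)\big),\qquad(g_l,g_l).
\]
Label-preserving moves show that $R$ is a simulation. It is separating because the second coordinate determines the first. Given two elements with the same first coordinate, use label-preserving moves for both. If the input takes an entry edge, then the two states become equal. Otherwise the input reaches $\#$ within $n+1$ steps. At that step, send both states to one element of $K$ that differs from their two current values of $\kappa$. So $R$ is merging.

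For (2), suppose first that $\varphi$ is an embedding, and fix $a\in\{0,1\}^n$. Let $x$ be the point obtained by repeating the round $a$. Then $\sigma^{n+1}(\varphi(x))=\varphi(x)$. By Lemmas~\ref{lem:induced} and~\ref{lem:weights}, the last $n+1$ edges of $\varphi(x)$ form a closed path in $F$ that starts at some $\kappa\in K$ and spells $a$. Since the path returns to $\kappa$, its last edge leaves a vertex with $\varepsilon=0$. Hence $a$ satisfies a term of $\Phi$.

Conversely, suppose that $\Phi$ is a tautology. For $y\in\X_{E[D]}$ with $r(y)=\#$, define $\kappa(y)\in K$ as follows.
\begin{itemize}
\item If $y$ ends with an exit edge, put $\kappa(y)\coloneqq\bot$.
\item If $y$ ends with an exit edge followed by one round, put $\kappa(y)\coloneqq\top$.
\item Otherwise $y$ ends with a round $a^-$ followed by a round $a$. Put $\kappa(y)\coloneqq\bot$ if $a=a^-$. If not, put $\kappa(y)\coloneqq(i,a_i)$, where $i$ is least with $a_i\ne a^-_i$.
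\end{itemize}
Let $j(y)\coloneqq1$ if $y$ ends with an exit edge. Otherwise, let $j(y)$ be the least $j$ such that the last round of $y$ satisfies $t_j$.

We assign a vertex $\psi(x)$ of $F[D]^+$ to each $x\in\X_{E[D]}$. If $r(x)=\#$, put $\psi(x)\coloneqq\kappa(x)$. If $r(x)=g_l$, put $\psi(x)\coloneqq g_l$. If $r(x)=(i,b)$, write $x=y\mu$ with $r(y)=\#$ and $\mu\in E^i$, and put
\[
\psi(x)\coloneqq(\kappa(y),j(y),i,b,\varepsilon),
\]
where $\varepsilon$ records whether $\mu$ violates $t_{j(y)}$. The function $\psi$ depends on boundedly many edges of $x$.

We claim that for every $x$ there is an edge from $\psi(\sigma(x))$ to $\psi(x)$ with the same label as the last edge of $x$. This is clear unless $x=ya$ for a round $a$ that violates $t_{j(y)}$, in which case we must show that $\kappa(x)\ne\kappa(y)$. If $y$ ends with an exit edge, then $\kappa(y)=\bot$ and $\kappa(x)=\top$. Otherwise $y$ ends with a round $a^-$ that satisfies $t_{j(y)}$. Then $a\ne a^-$, so $\kappa(x)=(i,a_i)$ with $a_i\ne a_i^-$. On the other hand, $\kappa(y)$ is $\bot$, $\top$, or of the form $(i',a^-_{i'})$. So $\kappa(x)\ne\kappa(y)$, which proves the claim.

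The edge in the claim is unique. These edges therefore define a continuous, label-preserving map $\X_{E[D]}\to\X_{F[D]^+}$ that commutes with $\sigma$. It is injective by Lemma~\ref{lem:two-sided}.
\end{proof}

It remains to present the shifts of Proposition~\ref{prop:colouring} by circuits. Let $\Sigma$ be the set of labels used in the graphs $E_\Gamma[36]$. It does not depend on $\Gamma$.

\begin{proposition}\label{prop:circuit}
From a circuit for the adjacency relation of $\Gamma$, one can compute in polynomial time a circuit presenting a shift of finite type over $\Sigma$ that is conjugate to $\X_{E_\Gamma[36]}$.
\end{proposition}

\begin{proof}
Let $\mathsf{S}$ be the set of labels of left-infinite paths in $E_\Gamma[36]$. By Lemma~\ref{lem:two-sided}, it is a subshift conjugate to $\X_{E_\Gamma[36]}$.

Call a word an \emph{anchor} if it is the label of an exit edge, or has the form $\#u$ or $\dagger u$ with $u\in\{0,1\}^n$. All paths labelled by a given anchor end at the same vertex. This is the base vertex in the first case, and $(u,u)$ in the second. Put $L'\coloneqq3n+3$. A path of length $L'$ either contains an exit edge or has its first $3n+2$ edges in $E_\Gamma$. In both cases its label contains an anchor.

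Accept a word of length $2L'$ if its first half contains an anchor, and the part of the word after the first anchor in that half labels a path from the vertex which the anchor determines. Given the circuit for $\Gamma$, this can be tested in polynomial time by following the labels. So the test is computed by a circuit that can be built in polynomial time.

Every subword of length $2L'$ of a point of $\mathsf{S}$ is accepted. Conversely, suppose that all subwords of length $2L'$ of a sequence $y$ are accepted. Write $y=\cdots b_2b_1b_0$, where each $b_j$ has length $L'$. For each $j\ge1$, the word $b_j$ contains an anchor, and the rest of $b_jb_{j-1}$ can be read from the vertex determined by the first such anchor. If $j\ge2$, the resulting path reads the first anchor of $b_{j-1}$ in full, and so arrives at the vertex determined by that anchor. The paths therefore fit together to form a left-infinite path labelled $y$. Hence the circuit presents $\mathsf{S}$.
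\end{proof}

\begin{remark}
Theorem~\ref{thm:criterion} accounts for every obstruction that persists after a clock is added, and Proposition~\ref{prop:dnf} shows that others remain. Embeddability of one-sided shifts of finite type is semidecidable, since one can enumerate block maps and test them for injectivity. A decision procedure would follow from a computable bound on the window of an embedding. The proof of Proposition~\ref{prop:sufficient} gives such a bound for clocked embeddings. It does not give one for ordinary embeddings, because the block boundaries would then have to be recovered from the input and from the output alike.
\end{remark}

\end{document}
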